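\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{\textsc{No Jumps Before the Deadline:\\ A Short Solution of a Testing Problem\\ with Uncertain Rewards}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An observer learns the sign of a reward from the drift of a Wiener process, and may claim the reward until a random deadline. Campbell, Gaitsgori, Groenewald and Karatzas proved that the value of this problem solves a free-boundary problem with smooth fit, that it is optimal to stop on reaching the boundary, and that the boundary satisfies an integral equation. We give a short proof of their theorem under the same hypotheses, treating finite and infinite horizons together. An elementary comparison shows first that the boundary is always continuous, as those authors conjectured. Continuity yields an integral representation of the value function, and the remaining assertions follow from this one formula.
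\end{abstract}

\section{Introduction}

Consider an observer who is offered a reward $R$, known to equal either a given positive number or a given negative one. Her information about $R$ comes from the signal
\[
X(t)=Rt+W(t),\qquad 0\le t<\infty,
\]
where $W(\cdot)$ is a Brownian motion. The offer is withdrawn at a random time $\gamma$, whose law may depend on $R$. If she accepts at a stopping time $\tau$, she earns $\ex[R\cdot\ind{\tau<\gamma}]$ on average. When should she accept?

The question belongs to the theory of sequential testing founded by Wald \cite{Wald}. The Bayesian test for the drift of a Wiener process is treated by Shiryaev \cite{Shiryaev} on an infinite horizon, and by Gapeev and Peskir \cite{GP} on a finite one. Frazier and Yu \cite{FY} studied random deadlines in discrete time. Ekstr\"om and Wang \cite{EW} solved the present problem for exponential deadlines, and Campbell, Gaitsgori, Groenewald and Karatzas \cite{CGGK} solved it for a general class of deadlines. The main result of \cite{CGGK}, Theorem 4.2 there, is our subject.

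The stopping boundary in this problem need not be monotone. Its continuity is proved in \cite{CGGK} only under additional hypotheses, and is conjectured in general. The proof of the main theorem, the only one known to us, therefore has to allow for an irregular boundary. It passes to an American option and applies the variational inequalities of Jaillet, Lamberton and Lapeyre \cite{JLL}. It then derives second-derivative estimates that are uniform in the horizon, imports a theorem stating that the free boundary is Lebesgue null, and establishes an It\^o formula by mollification and a limit in the horizon.

We need none of these steps, because continuity of the boundary can be proved at the outset. The argument has three parts.
\begin{enumerate}
\item The value function decreases in time, and the cost of delay increases strictly with the posterior probability. A quadratic barrier turns these two facts into continuity of the boundary (Proposition \ref{prop:cont}).
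\item Once the boundary is continuous, the expected value along the posterior process can be differentiated in time directly. Integrating the derivative gives a formula for the value function (Proposition \ref{prop:rep}).
\item On the boundary, this formula is the integral equation. Differentiating the Gaussian kernel in it gives smooth fit and the partial differential equation (Proposition \ref{prop:reg}).
\end{enumerate}
Besides elementary stochastic calculus, we use only the classical description of the posterior process and the textbook properties of the Snell envelope. Both are stated below. No result of \cite{CGGK} is used.

The ingredients have precedents. The formula in the second part is the early exercise premium representation of Kim \cite{Kim}, Jacka \cite{Jacka91}, and Carr, Jarrow and Myneni \cite{CJM}. Our bound \eqref{eq:Dbound} is a version of the estimate used by Jacka and Norgilas \cite{JN} to dominate the compensator of a Snell envelope; they also apply that domination to smooth fit. See also Jacka \cite{Jacka93}. Quadratic barriers are a standard tool for obstacle problems, as in Brezis and Friedman \cite{BF} and Caffarelli \cite{Caff}. Friedman \cite{Friedman} studied the continuity of one-dimensional free boundaries by analytic methods. Strict spatial monotonicity of the cost of delay is used to exclude jumps by De Angelis \cite{DeA}, on intervals where the boundary is monotone, and by Peskir \cite{Peskir}. A different route to non-monotone boundaries, through gradient estimates, is due to De Angelis and Stabile \cite{DS}. Campbell and Engelund \cite{CE} recently followed it for a related problem with running costs. Our contribution is the comparison in Proposition \ref{prop:cont}, which needs neither monotonicity of the boundary nor derivatives of the value function, and the resulting short proof.

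Section \ref{sec:model} describes the model. Section \ref{sec:analysis} states the theorem and collects the basic properties of the value function. Section \ref{sec:boundary} carries out the three parts above, and Section \ref{sec:concl} contains final remarks. Two routine verifications are written out in Appendix \ref{app}.

\section{Model}\label{sec:model}

Let $\theta$ be a $\{0,1\}$-valued random variable and $W(\cdot)$ an independent standard Brownian motion. The observer sees
\[
X(t)=(a\theta+\mu)\,t+W(t),\qquad 0\le t<\infty,
\]
where $a+\mu\ge0>\mu$; in particular $a>0$. Fix a horizon $T\in[0,\infty]$. Accepting at time $t\le T$ gains $c_1(t)$ if $\theta=1$ and loses $c_0(t)$ if $\theta=0$, while rejecting pays nothing. The deadline problem is the case $c_1(t)=(a+\mu)\,\pr(\gamma>t\mid\theta=1)$ and $c_0(t)=-\mu\,\pr(\gamma>t\mid\theta=0)$.

Our hypotheses on the discount functions $c_0,c_1:[0,T]\to[0,\infty)$ are those of \cite{CGGK}:
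\begin{enumerate}[leftmargin=40pt,label=\textbf{(A\arabic*)}]
\item both functions are positive on $[0,T)$;\label{A1}
\item both are continuous on the compact interval $[0,T]$ and twice continuously differentiable on $[0,T)$;\label{A2}
\item both are non-increasing;\label{A3}
\item their first derivatives are bounded on $[0,T)$;\label{A4}
\item $c_1'/c_1\le c_0'/c_0$ and $c_1'<0$ on $[0,T)$.\label{A5}
\end{enumerate}
Write $c\coloneqq c_0+c_1$ and
\[
g(t,\pi)\coloneqq c(t)\pi-c_0(t),\qquad G\coloneqq g^+,\qquad
H(t,\pi)\coloneqq-\partial_tg(t,\pi)=-c_1'(t)\pi+c_0'(t)(1-\pi).
\]
Thus $G$ is the gain from stopping when $\theta=1$ has probability $\pi$, and $H$ is the cost of delay per unit of time. By \ref{A3}--\ref{A5} there is a constant $K$ such that, on $[0,T)\times[0,1]$,
\begin{equation}\label{eq:H}
|H(t,\pi)|\le -c'(t)\le K,\qquad \partial_\pi H(t,\pi)=-c'(t)>0 .
\end{equation}

\subsection{The A Posteriori Probability Process}

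Let $B(\cdot)$ be a standard Brownian motion with its augmented filtration. For $\pi\in[0,1]$, let $\Pi^\pi(\cdot)$ be the strong solution of
\begin{equation}\label{eq:SDE}
d\Pi^\pi(s)=a\,\Pi^\pi(s)\big(1-\Pi^\pi(s)\big)\,dB(s),\qquad \Pi^\pi(0)=\pi .
\end{equation}
It is a Markov process and a $[0,1]$-valued martingale, so it has a limit $\Pi^\pi(\infty)$. It is constant if $\pi\in\{0,1\}$. Pathwise uniqueness gives $\Pi^\pi(\cdot)\le\Pi^p(\cdot)$ whenever $\pi\le p$.

For $\pi\in(0,1)$, the process $\Pi^\pi(\cdot)$ has the law of the posterior probability of $\{\theta=1\}$ when the prior probability is $\pi$; see \cite[Section 4.2]{Shiryaev}. Put $\ell(\pi)\coloneqq\log(\pi/(1-\pi))$. By Bayes' rule, the posterior log-odds at time $u$ equal $\ell(\pi)+aW(u)+a^2(\theta-\frac12)u$. Hence $\Pi^\pi(\cdot)$ stays in $(0,1)$ at finite times, and for $u>0$ the variable $\ell(\Pi^\pi(u))$ has density
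\begin{equation}\label{eq:kernel}
k(u,\pi,z)=\pi\,\varphi_u\big(z-\ell(\pi)-\tfrac12a^2u\big)+(1-\pi)\,\varphi_u\big(z-\ell(\pi)+\tfrac12a^2u\big),\qquad z\in\mathbb R,
\end{equation}
where $\varphi_u$ is the centered normal density with variance $a^2u$.

\subsection{The Markovian Stopping Problem}

Let $\mathcal T_S$ be the set of stopping times with values in $[0,S]$. The value function is
\begin{equation}\label{eq:V}
V(t,\pi)\coloneqq\sup_{\tau\in\mathcal T_{T-t}}\ex\big[G\big(t+\tau,\Pi^\pi(\tau)\big)\big],\qquad (t,\pi)\in[0,T]\times[0,1].
\end{equation}
We read $T-T$ as $0$, also when $T=\infty$, so that $V(T,\cdot)=G(T,\cdot)$ by definition. The stopping boundary is
\begin{equation}\label{eq:b}
b(t)\coloneqq\inf\{\pi\in(0,1]:V(t,\pi)=G(t,\pi)\}.
\end{equation}
These are the functions $V_T$ and $b_T$ of \cite{CGGK}. We drop the subscript, since the horizon never varies.

\section{Analysis of the Optimal Stopping Problem}\label{sec:analysis}

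\subsection{The Main Results}

We begin with the shape of the stopping region.

\begin{Prop}\label{prop:regions}
For every $t\in[0,T)$ we have $0<b(t)\le1$ and $V(t,0)=G(t,0)=0$. Moreover,
\[
V(t,\pi)>G(t,\pi)\ \text{ if }\ 0<\pi<b(t),\qquad V(t,\pi)=G(t,\pi)=g(t,\pi)\ \text{ if }\ \pi\ge b(t).
\]
The function $b(\cdot)$ is lower semicontinuous on $[0,T)$.
\end{Prop}

Parts (i)--(iii) of the next statement form Theorem 4.2 of \cite{CGGK}. Part (iv) is the property conjectured in Section 6 of that paper.

\begin{Th}\label{thm}
Let $T\in[0,\infty]$ and assume \ref{A1}--\ref{A5}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The function $V$ is of class $C^{1,2}$ on $\{(t,\pi)\in[0,T)\times(0,1):\pi\ne b(t)\}$, and
\begin{equation}\label{eq:FBP}
\begin{cases}
\partial_tV(t,\pi)+\dfrac{a^2}{2}\pi^2(1-\pi)^2\,\partial_{\pi\pi}V(t,\pi)=0, & 0<\pi<b(t),\ t\in[0,T),\\[4pt]
V(t,\pi)=G(t,\pi), & \pi\ge b(t)\text{ or }\pi=0,\ t\in[0,T),\\[2pt]
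V(T,\pi)=G(T,\pi), & \pi\in[0,1].
\end{cases}
\end{equation}
Smooth fit holds: $V(t,\cdot)\in C^1((0,1))$ for every $t\in[0,T)$.
\item For every initial point $(t,\pi)$, the supremum in \eqref{eq:V} is attained at
\begin{equation}\label{eq:tau}
\tau^*\coloneqq\inf\{s\ge0:\Pi^\pi(s)\ge b(t+s)\}\wedge(T-t).
\end{equation}
\item For every $t\in[0,T)$,
\begin{equation}\label{eq:IE}
\begin{split}
b(t)c(t)-c_0(t)={}&\ex\big[G\big(T,\Pi^{b(t)}(T-t)\big)\big]\\
&-\int_0^{T-t}\Big\{c'(t+u)\,\ex\Big[\Pi^{b(t)}(u)\,\ind{\Pi^{b(t)}(u)\ge b(t+u)}\Big]\\
&\hspace{2.2cm}-c_0'(t+u)\,\pr\big(\Pi^{b(t)}(u)\ge b(t+u)\big)\Big\}\,du .
\end{split}
\end{equation}
\item The boundary $b(\cdot)$ is continuous on $[0,T)$.
\end{enumerate}
\end{Th}

The four parts are proved in Propositions \ref{prop:reg}, \ref{prop:opt}, \ref{prop:rep} and \ref{prop:cont}, respectively. The case $T=0$ is trivial, so we take $T>0$.

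\subsection{Properties of the Value Function}

We work with the gap $U\coloneqq V-g\ge0$ between the value and the payoff from accepting at once.

\begin{Prop}\label{prop:basic}
On $[0,T)\times[0,1]$ the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The function $V$ is non-increasing in $t$.\label{it:t}
\item The function $U$ is non-increasing in $\pi$, from $U(t,0)=c_0(t)$ to $U(t,1)=0$.\label{it:pi}
\item The function $V$ is jointly continuous, and $V(t,\pi)>0$ for $\pi>0$.\label{it:c}
\end{enumerate}
\end{Prop}

These properties follow directly from \eqref{eq:V}; see Appendix \ref{app:basic}.

\begin{proof}[Proof of Proposition \ref{prop:regions}]
By Proposition \ref{prop:basic}, the zero set of $U(t,\cdot)$ is an interval $[\beta,1]$ with $\beta>0$. For $\pi>0$ we have $V>0$ and $V\ge G=g^+$, so $V=G$ holds exactly when $V=g$. Thus $\beta=b(t)$. The identity $V(t,0)=0$ is clear from $\Pi^0\equiv0$. Finally, for each $\pi\in[0,1]$ the set $\{t<T:b(t)>\pi\}=\{t<T:U(t,\pi)>0\}$ is open in $[0,T)$.
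\end{proof}

We now recall what we need from the general theory \cite[Appendix D]{KS}. Let $Y$ be a bounded, non-negative, adapted process with continuous paths on $[0,S]$, where $S\le\infty$. Let $Z$ be its Snell envelope, the smallest right-continuous supermartingale dominating $Y$. Then
\begin{equation}\label{eq:snell}
\ex[Z(s)]=\sup\{\ex[Y(\tau)]:\tau\in\mathcal T_S,\ \tau\ge s\}.
\end{equation}
The first time at which $Z=Y$ maximizes $\ex[Y(\tau)]$ over $\mathcal T_S$, and $Z$ stopped at that time is a martingale. For $Y(s)=G(t+s,\Pi^\pi(s))$ and $S=T-t$, the Markov property identifies the envelope as $Z(s)=V(t+s,\Pi^\pi(s))$ for $s<S$; see \cite{ELM} or \cite[Section 2.2]{PS}.

\begin{Prop}\label{prop:opt}
The time $\tau^*$ of \eqref{eq:tau} is optimal. If $\pi>0$ and $\sigma\le\tau^*$ is a stopping time bounded by a constant smaller than $T-t$, then
\begin{equation}\label{eq:mart}
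V(t,\pi)=\ex\big[V\big(t+\sigma,\Pi^\pi(\sigma)\big)\big].
\end{equation}
\end{Prop}

\begin{proof}
If $\pi=0$ or $t=T$, every admissible time is optimal. Otherwise $\Pi^\pi(\cdot)$ is positive at finite times, so Proposition \ref{prop:regions} shows that $\tau^*$ is the first time at which $Z=Y$. Both claims now follow from the facts just recalled.
\end{proof}

Since $g$ is affine in $\pi$, the product rule gives $dg(t+s,\Pi^\pi(s))=-H(t+s,\Pi^\pi(s))\,ds+c(t+s)\,d\Pi^\pi(s)$. Hence, for stopping times $\sigma\le\sigma'$ bounded by a constant smaller than $T-t$,
\begin{equation}\label{eq:dynkin}
\ex\big[g\big(t+\sigma,\Pi^\pi(\sigma)\big)-g\big(t+\sigma',\Pi^\pi(\sigma')\big)\big]=\ex\int_\sigma^{\sigma'}H\big(t+s,\Pi^\pi(s)\big)\,ds .
\end{equation}

\section{Study of the Stopping Boundary}\label{sec:boundary}

\subsection{Continuity of the Boundary}

The idea is as follows. Suppose that it is optimal to stop at $(t_0,p)$. As $V$ cannot increase in time, the gap $U$ at level $p$ can then open no faster than the cost of delay at level $p$. At a higher level the cost of delay is strictly larger, so waiting there does not pay.

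\begin{Prop}\label{prop:cont}
The function $b(\cdot)$ is continuous on $[0,T)$.
\end{Prop}

\begin{proof}
By Proposition \ref{prop:regions}, only upper semicontinuity needs proof. Fix $t_0\in[0,T)$ and put $p\coloneqq b(t_0)$; we may assume $p<1$. Take $p<q<\pi<1$. We show that $U(t,\pi)=0$, that is, $b(t)\le\pi$, for all $t$ near $t_0$.

\smallskip\noindent\underline{Step 1:} By \eqref{eq:H}, there are $m\in\mathbb R$ and $\eta>0$ with $H(t_0,p)<m<m+\eta<H(t_0,q)$. Also $U(t_0,q)=0$. By continuity we can choose $\delta>0$ such that $t_1\coloneqq t_0+\delta<T$ and
\begin{equation}\label{eq:box}
H(s,p)<m,\qquad H(s,q)>m+\eta,\qquad U(s,q)\le\frac{\eta}{a^2}(\pi-q)^2
\end{equation}
for all $s\ge0$ with $|s-t_0|\le\delta$. Proposition \ref{prop:basic}\ref{it:t} gives $V(t_1,p)\le V(t_0,p)=g(t_0,p)$, and therefore
\[
0\le U(t_1,p)\le g(t_0,p)-g(t_1,p)=\int_{t_0}^{t_1}H(s,p)\,ds<m\,(t_1-t_0).
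\]
Thus $m>0$. Since the last inequality is strict, every $t\ge0$ close enough to $t_0$ satisfies
\begin{equation}\label{eq:top}
|t-t_0|<\delta\qquad\text{and}\qquad U(t_1,p)\le m\,(t_1-t).
\end{equation}

\smallskip\noindent\underline{Step 2:} Fix such a $t$, start from $(t,\pi)$, and write $\Pi=\Pi^\pi$. Let $\rho$ be the first time at which $\Pi(\cdot)$ hits $q$, and set $\sigma\coloneqq\tau^*\wedge\rho\wedge(t_1-t)$. Then $\Pi(\cdot)\ge q$ on $[0,\sigma]$. We claim that
\begin{equation}\label{eq:barrier}
U\big(t+\sigma,\Pi(\sigma)\big)\le m\sigma+\frac{\eta}{a^2}\big(\Pi(\sigma)-\pi\big)^2 .
\end{equation}
If $\sigma=\tau^*$, the left side is zero. If $\sigma=\rho$, it is at most the second term on the right, by \eqref{eq:box}. If $\sigma=t_1-t$, it is at most $U(t_1,p)\le m\sigma$, by Proposition \ref{prop:basic}\ref{it:pi} and \eqref{eq:top}. This proves \eqref{eq:barrier}.

It\^o's isometry gives $\ex[(\Pi(\sigma)-\pi)^2]\le a^2\,\ex[\sigma]$. By \eqref{eq:H} and \eqref{eq:box}, we have $H(t+s,\Pi(s))\ge m+\eta$ for $s\le\sigma$. Combining these bounds with \eqref{eq:mart}, \eqref{eq:dynkin} and \eqref{eq:barrier}, we get
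\[
U(t,\pi)=\ex\big[U\big(t+\sigma,\Pi(\sigma)\big)\big]-\ex\int_0^\sigma H\big(t+s,\Pi(s)\big)\,ds\le(m+\eta)\,\ex[\sigma]-(m+\eta)\,\ex[\sigma]=0 .\qedhere
\]
\end{proof}

\subsection{The Integral Equation}

Put $F(t,\pi)\coloneqq H(t,\pi)\,\ind{\pi\ge b(t)}$, a bounded Borel function on $[0,T)\times[0,1]$.

\begin{Prop}\label{prop:rep}
For $0\le t<r\le T$ and $\pi\in(0,1]$,
\begin{equation}\label{eq:rep}
V(t,\pi)=\ex\big[V\big(r,\Pi^\pi(r-t)\big)\big]+\int_0^{r-t}\ex\big[F\big(t+u,\Pi^\pi(u)\big)\big]\,du .
\end{equation}
In particular, $b(\cdot)$ satisfies \eqref{eq:IE}.
\end{Prop}

\begin{proof}
For $\pi=1$ the formula reads $c_1(t)=c_1(r)-\int_t^rc_1'(s)\,ds$. So let $\pi\in(0,1)$, write $\Pi=\Pi^\pi$, and for $0<h<T-t$ define
\[
D_h(t,\pi)\coloneqq V(t,\pi)-\ex\big[V\big(t+h,\Pi(h)\big)\big].
\]
This quantity is non-negative, since the Snell envelope is a supermartingale.

\smallskip\noindent\underline{Step 1:} Let $\sigma\coloneqq\tau^*\wedge h$. We have
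\[
V\big(t+\sigma,\Pi(\sigma)\big)-V\big(t+h,\Pi(h)\big)\le g\big(t+\sigma,\Pi(\sigma)\big)-g\big(t+h,\Pi(h)\big).
\]
Indeed, both sides vanish if $\sigma=h$. Otherwise $V=g$ at the first point and $V\ge g$ at the second. Taking expectations and using \eqref{eq:mart} and \eqref{eq:dynkin}, we obtain
\begin{equation}\label{eq:Dbound}
0\le D_h(t,\pi)\le\ex\int_\sigma^hH\big(t+s,\Pi(s)\big)\,ds\le Kh\,\pr(\tau^*<h).
\end{equation}

\smallskip\noindent\underline{Step 2:} We show that
\begin{equation}\label{eq:Dlim}
\lim_{h\downarrow0}\frac{D_h(t,\pi)}{h}=F(t,\pi)\qquad\text{whenever }\pi\ne b(t).
\end{equation}
If $\pi<b(t)$, then $\tau^*>0$ almost surely, and \eqref{eq:Dbound} shows that the limit is zero. If $\pi>b(t)$, then $V(t,\pi)=g(t,\pi)$ and $\ex[g(t+h,\Pi(h))]=g(t+h,\pi)$, so
\[
D_h(t,\pi)=\int_t^{t+h}H(s,\pi)\,ds-\ex\big[U\big(t+h,\Pi(h)\big)\big].
\]
Fix $q\in(b(t),\pi)$. By Proposition \ref{prop:cont}, $U(t+h,\cdot)$ vanishes on $[q,1]$ for small $h$. The last expectation then lies between $0$ and $c_0(0)\,\pr(\Pi(h)<q)$, which is $o(h)$ by \eqref{eq:kernel}. This proves \eqref{eq:Dlim}.

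\smallskip\noindent\underline{Step 3:} Let $\Phi(u)\coloneqq\ex[V(t+u,\Pi(u))]$ for $0\le u<T-t$. The Markov property gives
\[
\Phi(u)-\Phi(u+h)=\ex\big[D_h\big(t+u,\Pi(u)\big)\big],
\]
so $\Phi$ is Lipschitz by \eqref{eq:Dbound}. For $u>0$ we have $\pr(\Pi(u)=b(t+u))=0$ by \eqref{eq:kernel}. Hence \eqref{eq:Dlim} and bounded convergence show that $\Phi$ has right derivative $-\ex[F(t+u,\Pi(u))]$ at $u$. Integration gives \eqref{eq:rep} for $r<T$.

Now let $r\uparrow T$. The integral converges, because $|F(s,\cdot)|\le-c'(s)$ and $c'$ is integrable on $[0,T)$. The process $Y(s)=G(t+s,\Pi(s))$ is bounded and continuous on $[0,T-t]$, so \eqref{eq:snell} yields
\[
\big|\Phi(r-t)-\ex[Y(T-t)]\big|\le\ex\Big[\sup_{r-t\le s\le T-t}|Y(s)-Y(T-t)|\Big]\longrightarrow0 .
\]
Since $V(T,\cdot)=G(T,\cdot)$, this is \eqref{eq:rep} for $r=T$, whether $T$ is finite or infinite.

Finally, take $r=T$ and $\pi=b(t)$ in \eqref{eq:rep}. The left side is $g(t,b(t))=b(t)c(t)-c_0(t)$. Substituting $H(s,x)=-\big(c'(s)x-c_0'(s)\big)$ on the right gives \eqref{eq:IE}.
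\end{proof}

\subsection{Smooth Fit and the Free-Boundary Problem}

The right side of \eqref{eq:rep} is a Gaussian potential with bounded data. The next lemma records the usual smoothing properties of such potentials. It is proved in Appendix \ref{app:pot} by differentiating under the integral sign.

\begin{Lem}\label{lem:pot}
Let $0\le t_0<r<\infty$. Let $\psi$ and $f$ be bounded Borel functions on $(0,1)$ and $[t_0,r]\times(0,1)$, respectively, and set
\[
w(t,\pi)\coloneqq\ex\big[\psi\big(\Pi^\pi(r-t)\big)\big]+\int_0^{r-t}\ex\big[f\big(t+u,\Pi^\pi(u)\big)\big]\,du,\qquad t_0\le t<r,\quad 0<\pi<1 .
\]
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $t$, the function $w(t,\cdot)$ belongs to $C^1((0,1))$.\label{it:C1}
\item If $f$ vanishes on $[t_0,r]\times(0,q)$ for some $q\in(0,1)$, then $w$ is of class $C^\infty$ on $[t_0,r)\times(0,q)$, and there $\partial_tw+\frac{a^2}{2}\pi^2(1-\pi)^2\partial_{\pi\pi}w=0$.\label{it:PDE}
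\end{enumerate}
\end{Lem}

\begin{Prop}\label{prop:reg}
Part \textup{(i)} of Theorem \ref{thm} holds.
\end{Prop}

\begin{proof}
By \eqref{eq:rep}, Lemma \ref{lem:pot} applies to $w=V$ for any $t_0<r<T$, with $\psi=V(r,\cdot)$ and $f=F$. Its first part is the smooth-fit property.

Suppose that $t<T$ and $0<\pi<b(t)$. Choose $q\in(\pi,b(t))$, and then a neighborhood $[t_0,r]$ of $t$ in $[0,T)$ on which $b(\cdot)>q$. The function $F$ vanishes on $[t_0,r]\times(0,q)$. By the second part of the lemma, $V$ is smooth near $(t,\pi)$ and satisfies the equation in \eqref{eq:FBP}.

The set $\{\pi>b(t)\}$ is open in $[0,T)\times(0,1)$ by Proposition \ref{prop:cont}. On it $V$ coincides with $g$, which is of class $C^{1,2}$. The second line of \eqref{eq:FBP} is contained in Proposition \ref{prop:regions}, and the third holds by definition.
\end{proof}

This completes the proof of Theorem \ref{thm}.

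\section{Concluding Remarks and Future Research}\label{sec:concl}

We have recovered the main theorem of \cite{CGGK} by proving first that the boundary is continuous. We close with two observations.
\begin{enumerate}
\item Second derivatives of the discount functions were never used. Theorem \ref{thm} therefore remains true if \ref{A2} requires only one continuous derivative on $[0,T)$. It would be interesting to know how further smoothness of $c_0$ and $c_1$ is reflected in the boundary.
\item We have not addressed uniqueness for \eqref{eq:FBP}, which is a separate result of \cite{CGGK}, or uniqueness for \eqref{eq:IE}. Proposition \ref{prop:cont} shows that continuous functions form a suitable class in which to pose the latter question.
\end{enumerate}

\begin{appendices}

\section{Proofs of Technical Results}\label{app}

\subsection{Proof of Proposition \ref{prop:basic}}\label{app:basic}

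\noindent\underline{Proof of \ref{it:t}:} For $t<T$ we have
\[
G(t,\pi)=c_1(t)\Big(\pi-\frac{c_0(t)}{c_1(t)}(1-\pi)\Big)^+ .
\]
By \ref{A5}, $c_1$ is decreasing and $c_0/c_1$ is non-decreasing. So $G(\cdot,\pi)$ is non-increasing on $[0,T)$, and by continuity on $[0,T]$. The set $\mathcal T_{T-t}$ can only shrink as $t$ grows, and the claim follows.

\smallskip\noindent\underline{Proof of \ref{it:pi}:} Let $\pi\le p$ and $\tau\in\mathcal T_{T-t}$. Since $\Pi^\pi\le\Pi^p$ and $c$ is non-increasing,
\[
0\le G\big(t+\tau,\Pi^p(\tau)\big)-G\big(t+\tau,\Pi^\pi(\tau)\big)\le c(t)\big(\Pi^p(\tau)-\Pi^\pi(\tau)\big).
\]
The right side has mean $c(t)(p-\pi)$, by optional sampling for bounded martingales. Hence
\begin{equation}\label{eq:lip}
0\le V(t,p)-V(t,\pi)\le c(t)(p-\pi)=g(t,p)-g(t,\pi),
\end{equation}
so $U(t,\cdot)$ is non-increasing. The endpoint values follow from $V(t,0)=0$ and $V(t,1)=c_1(t)$.

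\smallskip\noindent\underline{Proof of \ref{it:c}:} Let $t<t+h<T$. Given $\tau\in\mathcal T_{T-t}$, put $\tau'\coloneqq\tau\wedge(T-t-h)$. The times $t+\tau$ and $t+h+\tau'$ are both infinite or differ by at most $h$. The same is true of $\tau$ and $\tau'$, so $\ex|\Pi^\pi(\tau)-\Pi^\pi(\tau')|\le a\sqrt h$ by It\^o's isometry. The function $G$ is $K$-Lipschitz in time and $c(0)$-Lipschitz in space. Using $\tau'$ in the problem started at time $t+h$, we obtain
\[
0\le V(t,\pi)-V(t+h,\pi)\le Kh+a\,c(0)\sqrt h .
\]
Together with \eqref{eq:lip}, this gives joint continuity.

If $\pi>0$, then $\Pi^\pi(h)$ charges every neighborhood of $1$, by \eqref{eq:kernel} or because $\Pi^1\equiv1$. Also $G(t+h,1)=c_1(t+h)>0$. Therefore $V(t,\pi)\ge\ex[G(t+h,\Pi^\pi(h))]>0$. \qed

\subsection{Proof of Lemma \ref{lem:pot}}\label{app:pot}

Set $k(u,\cdot,\cdot)\coloneqq0$ for $u\le0$. Then
\begin{equation}\label{eq:w}
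w(t,\pi)=\int_{\mathbb R}k(r-t,\pi,z)\,\psi\big(\ell^{-1}(z)\big)\,dz+\int_{t_0}^r\!\int_{\mathbb R}k(s-t,\pi,z)\,f\big(s,\ell^{-1}(z)\big)\,dz\,ds .
\end{equation}
With $y=\ell(\pi)$, formula \eqref{eq:kernel} can be written as
\[
k(u,\pi,z)=e^{-a^2u/8}\,\frac{\cosh(z/2)}{\cosh(y/2)}\,\varphi_u(z-y),\qquad u>0 .
\]
We have $\pi^2(1-\pi)^2\partial_{\pi\pi}=\partial_{yy}+\tanh(y/2)\,\partial_y$. The heat equation for $\varphi_u$ therefore gives
\begin{equation}\label{eq:back}
\partial_uk=\frac{a^2}{2}\pi^2(1-\pi)^2\,\partial_{\pi\pi}k .
\end{equation}

Let $0<u\le r$, and let $\pi$ range over a compact subset of $(0,1)$. The explicit formula shows that each derivative of $k$ in $(u,\pi)$ is bounded in absolute value by
\begin{equation}\label{eq:gauss}
C\,u^{-N}e^{|z|}\exp\Big(-\frac{(z-y)^2}{2a^2u}\Big),
\end{equation}
where $C$ and $N$ depend only on $a$, $r$, the compact set and the order of the derivative. In particular, integrals of bounded functions against $k(u,\pi,z)\,dz$ are smooth in $(u,\pi)$ for $u>0$, and may be differentiated under the integral sign. So the first term of \eqref{eq:w} is smooth and, by \eqref{eq:back}, solves the equation in \ref{it:PDE}. It remains to treat the second term.

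\smallskip\noindent\underline{Proof of \ref{it:C1}:} Differentiate \eqref{eq:kernel}, and use $\ell'(\pi)=1/(\pi(1-\pi))$ and $\int|\varphi_u'|=2\varphi_u(0)\le1/(a\sqrt u)$. This gives
\[
\int_{\mathbb R}|\partial_\pi k(u,\pi,z)|\,dz\le2+\frac{1}{a\,\pi(1-\pi)\sqrt u}.
\]
The bound is integrable over $u\in(0,r)$, locally uniformly in $\pi$. By dominated convergence, the second term of \eqref{eq:w} is continuously differentiable in $\pi$.

\smallskip\noindent\underline{Proof of \ref{it:PDE}:} Now only $z\ge\ell(q)$ contributes to the second term. For such $z$, and for $\pi$ in a compact subset of $(0,q)$, the difference $z-y$ is bounded away from zero. The bound \eqref{eq:gauss} then tends to zero as $u\downarrow0$, and is at most $C'e^{-|z|}$ uniformly in $0<u\le r$. So the extended kernel is smooth across $u=0$, satisfies \eqref{eq:back} there as well, and has all its derivatives dominated by integrable functions of $z$. We may therefore differentiate the double integral in \eqref{eq:w} any number of times under the integral signs, and \eqref{eq:back} gives the equation. \qed

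\end{appendices}

\end{document}
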